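\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\mI}{\mathcal I}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}

\title{Arnold diffusion in arbitrary degrees of freedom\\
without invariant cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bernard, Kaloshin and Zhang. It states
that, for strictly convex $H_0$, any $n\ge2$ and a ``generic'' perturbation,
the system
\[
H_0(p)+\e H_1(\theta,p,t),\qquad \theta\in\T^n,\ p\in B^n,\ t\in\T,
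\]
has an orbit which follows a resonance of codimension one and satisfies
\[
\|p(T)-p(0)\|>l(H_1)>0,
\]
with $l(H_1)$ independent of $\e$.

The proof is variational, constructs no invariant manifold, and quotes no
diffusion mechanism. Genericity comes from comparing the action of a single
closed curve for two nearby Hamiltonians. The argument works in class $C^r$
for every $r\ge2$.
\end{abstract}

\section{Introduction}

Let $B^n$ be the closed unit ball of $\R^n$, $n\ge2$, and let $\T=\R/\Z$.
Let $H_0:B^n\to\R$ be a $C^2$ Hamiltonian with
$D^{-1}I\le\partial^2H_0\le DI$. Its flow preserves the actions $p$. The
problem of Arnold diffusion asks whether, for a typical perturbation
\[
H_\e(\theta,p,t)=H_0(p)+\e H_1(\theta,p,t),\qquad
(\theta,p,t)\in\T^n\times B^n\times\T,
\]
the actions can drift by an amount which does not tend to zero with $\e$.
Bernard, Kaloshin and Zhang \cite{BKZ1,BKZ2} proved that they can, in every
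dimension. Our purpose is to give a simpler proof of their theorem.

\subsection{A priori unstable systems}

In Arnold's example \cite{Ar}, and in the a priori unstable systems modelled
on it, a normally hyperbolic invariant cylinder is present from the start.
Diffusion along it was obtained by geometric methods in \cite{DLS,Tr}, and by
variational methods, going back to Mather \cite{Ma2}, in \cite{CY1,CY2,Be1}.

The hard point of the variational approach is that the cylinder may contain
uncountably many invariant circles, and one perturbation must break up the
minimizing homoclinic orbits of all of them. Cheng and Yan \cite{CY1,CY2}
show that the barrier functions of the circles depend in a H\"older way on an
area parameter, and then count dimensions. Chen and Cheng \cite{CC} carry this
out with the cohomology class as the parameter and with potentials as the
perturbations.

\subsection{Dynamics along a codimension one resonance}

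The Hamiltonian $H_0$ has no hyperbolicity. The proof in \cite{BKZ1}, and its
revised form in \cite{BKZ2}, starts with a normal form along a resonance.
Extending \cite{Be2}, it builds a normally hyperbolic cylinder, with estimates
that degenerate as $\e\to0$, and places the Ma\~n\'e sets on it. It then uses
a genericity theorem of Cheng--Yan type and the forcing theory of \cite{Be1}.
We know of no simpler proof. The works \cite{KZ,CX} address the harder problem
of crossing additional resonances, and also rely on cylinders.

We keep the variational outline, with three main changes.

-- The cylinder is replaced by one estimate on a linear differential equation
(Lemma~\ref{cone}).

-- Barrier functions of different circles are never compared. We attach to
each circle one number, the least cost of an excursion away from it. A closed
curve of period $O(k)$ realizes this number up to $O(1/k)$, and can be used as
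a competitor for any other circle (Lemma~\ref{compare}). The pigeonhole
principle then shows that, generically, every circle has at most $8n$ optimal
excursions.

-- We follow one closed subset of the phase space, the set already reached by
orbits. Since it is closed, no uniformity in the cohomology class is needed,
and the mechanisms of Mather and of Arnold become two cases of one short lemma
(Lemma~\ref{gate}).

\subsection{Main result}

Write $\theta=(\theta^s,\theta^f)\in\T^{n-1}\times\T$ and $p=(p^s,p^f)$. As in
\cite{BKZ1,BKZ2}, the resonance is taken in the form
\[
\Gamma=\{p\in B^n:\ \partial_{p^s}H_0(p)=0\},
\]
and is assumed to meet the interior of $B^n$. Let $S^r$ be the unit sphere of
$C^r(\T^n\times B^n\times\T)$, normed by the maximum of the partial
derivatives of order at most $r$.

\begin{thm}\label{main}
Let $r\ge2$ be an integer. There are a constant $K=K(n,D)$ and continuous
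functions $l,\e_0:S^r\to[0,1]$, positive on an open and dense set
$\mU\subset S^r$, with the following property. For an open and dense set of
perturbations $\e H_1$ in
\[
\mV=\{\e H_1:\ H_1\in\mU,\ 0<\e<\e_0(H_1)\},
\]
the Hamiltonian $H_0+\e H_1$ has an orbit $(\theta,p)(t)$ such that, for some
integer $T>0$,
\[
\|p(T)-p(0)\|>l(H_1),\qquad
\dist(p(t),\Gamma)<4K\sqrt\e\quad\text{for }0\le t\le T.
\]
\end{thm}

\begin{rmk}
For $r\ge4$ this contains the main theorem of \cite{BKZ1} and Theorem~1 of
\cite{BKZ2}. The notion of genericity is Mather's \cite{Ma4}. Density is
obtained by adding potentials $V(\theta,t)$ only. The two papers also discuss
lower bounds for $l$, and the passage through values of $p$ at which the
averaged perturbation has two maxima. Their main theorem asserts neither, and
we do not treat these questions.
\end{rmk}

Many of our ideas are borrowed. Averaging near a single point of $\Gamma$ is
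in the spirit of \cite{Be2}. The statements of Section~\ref{sec:loc} are
modelled on those of \cite{BKZ1}. The vertical estimates are proved as they
are there, following Fathi \cite{Fa1}, and Lemma~\ref{cone} is a cone argument
of the usual kind. Section~\ref{sec:orbits} is a reduced version of Bernard's
evolution of pseudographs \cite{Be1}, with the stability argument for
viscosity solutions \cite{CL} and Fathi's use of coverings \cite{Fa2}.
Chains of small jumps with quadratic cost are familiar from the study of Aubry
sets \cite{Ma3}. Counting parameters against a H\"older estimate is the idea
of Cheng and Yan; see also \cite{Mo}. Exploiting the concavity of the minimal
action in the potential is the idea of Ma\~n\'e \cite{Mn} and of Bernard and
Contreras \cite{BC}.

Apart from Baire's theorem, we quote four classical results, each stated where
it is used: Tonelli's theorem, the weak KAM theorem, Poincar\'e's description
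of circle homeomorphisms, and Mazur's theorem on convex functions.

\subsection{Plan of the proof}

{\it Step 1.} In Section~\ref{sec:nf} we average $H_\e$ near one point of
$\Gamma$ by a translation of the actions.

{\it Step 2.} In Section~\ref{sec:loc} we show that the invariant set of a
weak KAM solution is a graph over a subset of the circle of $\theta^f$. When
it is a full circle, calibrated curves approach it exponentially fast.

{\it Step 3.} In Section~\ref{sec:var} we add a generic potential and show
that the set of cohomology classes reached by orbits is open and closed in an
arc of $\Gamma$.

The functions $l$ and $\e_0$ are defined in Appendix~\ref{sec:gen}, where the
three steps are put together.

\section{Notations and terminology}\label{sec:not}

Since $\partial H_0$ is a local diffeomorphism, $\Gamma$ is locally a curve
parametrized by $\partial_{p^f}H_0$. The only condition imposed on $H_1$ is
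the following.
\begin{enumerate}
\item[{[G]}] There is a point $p_*\in\Gamma$, interior to $B^n$ and with
$\partial_{p^f}H_0(p_*)$ irrational, such that
\[
Z(\theta^s)=\iint H_1(\theta^s,\theta^f,p_*,t)\,d\theta^f dt
\]
has a single point of maximum, and $\partial^2Z$ is negative definite there.
\end{enumerate}
Fix such $p_*$ and $Z$, and set $M=\partial^2H_0(p_*)$. After translating
$\theta^s$ and subtracting a constant from the Hamiltonian, we have
$\max Z=Z(0)=0$. Note that $\|\partial^2Z\|\le n$.

Let $0<\e\le1$ and $0<\delta\le1/(2D)$. A $C^2$ Hamiltonian $N$ on
$\T^n\times\R^n\times\T$, given with a $C^2$ function $N_0(p)$, is called
\emph{$(\e,\delta)$-normal} if
\begin{equation}\label{normal}
\begin{gathered}
|N-N_0-\e Z|\le\e\delta,\qquad \|\partial^2N_0-M\|\le\delta,\qquad
\|\partial^2_{pp}N-M\|\le\delta,\\
\|\partial^2_{\theta p}N\|\le\sqrt\e\,\delta,\qquad
\|\partial^2_{\theta\theta}(N-\e Z)\|\le\e\delta .
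\end{gathered}
\end{equation}
Such an $N$ is uniformly convex in $p$. Its flow is complete, because
$\partial_\theta N$ is bounded. Let $L(\theta,v,t)$ be its Lagrangian.

Curves are absolutely continuous and take values in $\R^n$. Functions on
$\T^n$ and subsets of $\T^n$ are identified with their lifts, and curves are
concatenated after integer translations of space and time. For $c\in\R^n$,
the \emph{action} of a curve is
\[
A_c(\gamma)=\int\big(L(\gamma,\dot\gamma,t)-c\cdot\dot\gamma+\alpha(c)\big)\,dt,
\]
with the constant $\alpha(c)$ specified below. For an integer $k\ge1$, let
$h^k_c(x,y)$ be the least action of a curve on $[0,k]$ from $x$ to $y+\Z^n$.
Let $\bar h^k_c(x,y)$ be the same with $y+2\Z^n$. A curve is \emph{minimal} if
it has least action among the curves with the same time interval and the same
end points modulo $2\Z^n$. Minimizers for $h^k_c$ and for $\bar h^k_c$ are
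both minimal. We use two facts, see \cite{Ma1,Fa1,Be1}.

\emph{Tonelli's theorem.} These minima are attained and are continuous in the
end points. Each minimizer is the projection of an orbit $(\gamma,p)$ of $N$,
with momentum $p=\partial_vL(\gamma,\dot\gamma,t)$.

\emph{The weak KAM theorem.} There is a continuous function $\alpha$ such
that, for every $c$, the operator
$\mT_cw(y)=\min_x\big(w(x)+h^1_c(x,y)\big)$ has a fixed point in $C(\T^n)$.

The fixed points are the \emph{weak KAM solutions} at $c$. The function
$h^k_c(x,y)$ is continuous in $(c,x,y)$. In particular the functions $\mT_cw$,
with $w$ arbitrary and $c$ bounded, are equicontinuous.

Let $u$ be a weak KAM solution, and set
\begin{equation}\label{check}
\check u_k(x)=\max_y\big(u(y)-h^k_c(x,y)\big).
\end{equation}
These functions are equicontinuous, $u\ge\check u_1\ge\check u_2\ge\cdots$,
and each of them equals $u$ somewhere. They therefore converge uniformly to a
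function $\check u$, which satisfies
$\check u(x)=\max_y(\check u(y)-h^1_c(x,y))$. We set
\[
\beta=u-\check u\ge0,\qquad \mI=\{\beta=0\}\ne\emptyset .
\]
Between two integer times, the action of any curve is at least the increment
of $u$ along it, and at least the increment of $\check u$.

By the fixed point equations, every $x$ is the value at time $0$ of a
\emph{backward ray}, that is, a curve on $(-\infty,0]$ whose action between
integer times equals the increment of $u$. It is also the value at time $0$ of
a \emph{forward ray}, defined in the same way with $[0,\infty)$ and
$\check u$. Rays minimize the action with end points fixed in $\T^n$, and
$\beta(\gamma(j))\le\beta(x)$ at all integer times $j$ of a ray of $x$.

Finally, set
\[
\psi(\theta)=\dist(\theta^s,\Z^{n-1})^2,\qquad W_\rho=\{\psi\le\rho^2\},
\qquad W=W_{1/4}.
\]

\section{Normal form}\label{sec:nf}

\begin{thm}[Normal form]\label{nf}
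Let $H_1^*\in S^r$ satisfy {\rm[G]}, and let $0<\delta\le1/(2D)$. There are a
trigonometric polynomial $G(\theta,t)$ and positive numbers $\ell,\lambda$
with the following property. If $\|H_1-H_1^*\|_{C^r}<\lambda$ and
$0<\e<\lambda$, there is an $(\e,\delta)$-normal Hamiltonian $N$ such that,
for $\|p-p_*\|\le\ell$,
\begin{equation}\label{conj}
N_0(p)=H_0(p),\qquad
N(\theta,p,t)=H_\e(\theta,p+\e\partial_\theta G,t)+\e\partial_tG .
\end{equation}
\end{thm}

On this domain, the translation $p\mapsto p+\e\partial_\theta G$ sends orbits
of $N+V$ to orbits of $H_\e+V$, for every potential $V(\theta,t)$.

\begin{proof}
Let $\omega_*=\partial H_0(p_*)$. The function $H_1^*(\cdot,p_*,\cdot)-Z$ has
zero mean in $(\theta^f,t)$, and is the $C^2$ limit of its Fej\'er sums. As
$\omega_*^s=0$ and $\omega_*^f$ is irrational, each of these sums has the form
$-\partial_tG-\omega_*\cdot\partial_\theta G$. Choose $G$ so that
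\[
R_*=H_1^*(\cdot,p_*,\cdot)-Z+\partial_tG+\omega_*\cdot\partial_\theta G
\]
satisfies $|R_*|\le\delta/2$ and
$\|\partial^2_{\theta\theta}R_*\|\le\delta/2$. The last expression in
\eqref{conj} equals $H_0+\e Z+\e R$, where
\[
R=\frac{H_0(p+\e\partial_\theta G)-H_0(p)}{\e}
+H_1(\theta,p+\e\partial_\theta G,t)+\partial_tG-Z .
\]
As $(\e,p,H_1)\to(0,p_*,H_1^*)$, the function $R$ tends uniformly to $R_*$,
together with its first two derivatives in $\theta$. So, for small $\ell$ and
$\lambda$, we have $|R|\le\delta$ and
$\|\partial^2_{\theta\theta}R\|\le\delta$ on $\|p-p_*\|\le2\ell$. On this
domain $\partial_\theta R$, $\partial_pR$ and $\partial^2_{\theta p}R$ are
bounded independently of $\e$ and $H_1$, and $\e\,\partial^2_{pp}R\to0$
uniformly as $\e\to0$.

Let $\chi(p)=\chi_0((p-p_*)/\ell)$, where $\chi_0:\R^n\to[0,1]$ is a fixed
smooth function, equal to $1$ on the unit ball and to $0$ outside the ball of
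radius $2$. Let $Q$ be the Taylor polynomial of order two of $H_0$ at $p_*$.
Set
\[
N_0=Q+\chi\,(H_0-Q),\qquad N=N_0+\e Z+\e\chi R .
\]
For small $\ell$ we have $\|\partial^2N_0-M\|\le\delta/2$. Fix such an $\ell$.
Then $\partial^2_{\theta p}N=O(\e)$ and $\partial^2_{pp}(N-N_0)\to0$ as
$\e\to0$, so \eqref{normal} holds after reducing $\lambda$.
\end{proof}

\section{Localization and the projected graph theorem}\label{sec:loc}

In this section $N$ is $(\e,\delta)$-normal, $c$ satisfies
$\partial_{p^s}N_0(c)=0$, and $u$ is a weak KAM solution at $c$. The letter
$C$ denotes constants which depend only on $n$, $D$, $M$ and $Z$. Set
\[
T_0=\lceil\e^{-1/2}\rceil,\qquad T_1=\lceil(\e\delta)^{-1/2}\rceil,\qquad
U=\{\beta\le1/T_1\}.
\]
The set $U$ is a compact neighborhood of $\mI$ in $\T^n$.

\begin{thm}[Localization]\label{loc}
There are $K=K(n,D)$ and $\rho=C\delta^{1/4}$ such that the following hold.
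\begin{enumerate}
\item On a minimal curve of duration at least $2T_0$, we have
$\|p(t)-c\|\le K\sqrt\e$ at all times.
\item Each $a\in\mI$ has one ray of each kind. The two form an orbit
$\gamma_a$, and $f(a)=\gamma_a(1)$ is a homeomorphism of $\mI$. Let $p_a$ be
the momentum of $\gamma_a$ at time $0$, and let $p$ be that of a ray of any
point $x$. Then $\|p-p_a\|\le K\sqrt\e\,\|x-a\|$.
\item Every ray lies in $W_\rho$ for $|t|\ge2T_1$. The rays of the points of
$U$ lie entirely in $W_\rho$.
\end{enumerate}
\end{thm}

\begin{thm}[Projected graph theorem]\label{graph}
There are $\delta,\tau_0>0$, depending only on $n,D,M,Z$, such that
$\rho\le1/8$ and the following hold for all $\e\le1$, with
$T_2=\lceil\tau_0/\sqrt\e\,\rceil$.
\begin{enumerate}
\item The set $\mI$ is the graph of a $1$-Lipschitz function
$\theta^s=g(\theta^f)$, defined on a closed subset of $\T$. When this subset
is $\T$, we say that $\mI$ is a \emph{circle}.
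\item If $\mI$ is a circle, then $f$ preserves its orientation. The periodic
points of $f$ all have the same period $k$ and the same displacement
$\gamma_a(k)-a\in\Z^n$.
\item If $\mI$ is a circle, then every ray satisfies, at integer times
$|j|\ge2T_1$,
\[
\dist(\gamma(j),\mI)\le2^{-\lfloor(|j|-2T_1)/T_2\rfloor}.
\]
\end{enumerate}
\end{thm}

\subsection{Vertical estimates}

We prove items 1 and 2 of Theorem~\ref{loc}. We have
\begin{gather*}
\partial^2_{vv}L=(\partial^2_{pp}N)^{-1},\qquad
\partial^2_{\theta v}L=-\partial^2_{\theta p}N\,\partial^2_{vv}L,\\
\partial^2_{\theta\theta}L=-\partial^2_{\theta\theta}N
-\partial^2_{\theta v}L\,\partial^2_{p\theta}N .
\end{gather*}
By \eqref{normal}, the second differential of $L$ in $(\theta,v)$ is thus at
most $K_1(\e\|d\theta\|^2+\|dv\|^2)$, with $K_1=K_1(n,D)$.

Let $(\gamma,p)$ be an orbit on an interval $[t_0,t_1]$ of length $d$. To
\emph{move the final point by $z$} is to add $(t-t_0)z/d$ to $\gamma$. By
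Taylor's formula and the Euler--Lagrange equation, this increases the action
by at most
\begin{equation}\label{move}
(p(t_1)-c)\cdot z+K_1(\e d+1/d)\|z\|^2 .
\end{equation}
Moving the initial point is symmetric, with linear term $-(p(t_0)-c)\cdot z$.
For $d=T_0$ the quadratic term is at most $\kappa\|z\|^2$, where
$\kappa=3K_1\sqrt\e$. We take $K=18nK_1$.

In item 1, each time $t$ is an end of a subinterval of length $T_0$. Move
$\gamma(t)$ by $z=\pm2e_i$ on this subinterval, and translate by $z$ the part
of the curve on the other side of $t$. Minimality gives
$|p_i(t)-c_i|\le2\kappa$.

For item 2, let $p^-$ and $p^+$ be the momenta at time $0$ of a backward and
a forward ray of $x$. By \eqref{move},
\begin{equation}\label{semi}
\begin{aligned}
u(x+z)&\le u(x)+(p^--c)\cdot z+\kappa\|z\|^2,\\
\check u(x+z)&\ge\check u(x)+(p^+-c)\cdot z-\kappa\|z\|^2 .
\end{aligned}
\end{equation}
At $x=a\in\mI$, the inequality $\check u\le u$ forces $p^-=p^+=:p_a$. So the
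rays are unique and form an orbit, and
\begin{equation}\label{taylor}
|w(a+z)-u(a)-(p_a-c)\cdot z|\le\kappa\|z\|^2
\qquad\text{for }w=u\text{ and }w=\check u .
\end{equation}
For general $x$, use \eqref{taylor} at the points $x$ and $x+z$ in
\eqref{semi}. We get
\[
\pm(p^\pm-p_a)\cdot z\le\kappa\big(\|x-a\|^2+\|z\|^2+\|x-a+z\|^2\big).
\]
Taking $\|z\|=\|x-a\|$ gives $\|p^\pm-p_a\|\le6\kappa\|x-a\|$. Finally,
$\beta$ vanishes at the integer times of $\gamma_a$, and a tail of a ray is a
ray. Hence the continuous graph $\{(a,p_a)\}$ is invariant under the time-one
map and its inverse, and $f$ is a homeomorphism. \qed

\subsection{Horizontal localization}

\begin{lem}\label{horizontal}
Let $\gamma$ be a curve on $[t-2T_1,t+2T_1]$ whose action is within $1/T_1$ of
the least action with the same end points in $\T^n$. Then
$\psi(\gamma(t))\le C\sqrt\delta$.
\end{lem}

\begin{proof}
Let $\omega=\partial N_0(c)=(0,\omega^f)$. We have
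$C^{-1}\psi\le-Z\le C\psi$. Taking Legendre transforms in \eqref{normal}, we
see that $L-c\cdot v+N_0(c)$ lies between
\[
C^{-1}\big(\|v-\omega\|^2+\e\psi\big)-\e\delta\qquad\text{and}\qquad
C\big(\|v-\omega\|^2+\e\psi\big)+\e\delta .
\]
Between integer times, the action of the line $t\mapsto t\omega$ is bounded
below, and the action of a ray is bounded. Hence
$|\alpha(c)-N_0(c)|\le\e\delta$, and the same bounds hold for
$L-c\cdot v+\alpha(c)$ with $2\e\delta$ in place of $\e\delta$.

Write $\psi(t)$ for $\psi(\gamma(t))$, and take times $t_1,t_2$ with
$t_2-t_1\ge2T_1$. We join $\gamma(t_1)$ to $\gamma(t_2)$ in $\T^n$ as follows.
The slow component goes straight to $0$ in time $\e^{-1/2}$, rests there, and
goes straight to its target in time $\e^{-1/2}$. The fast component has a
constant velocity within $1/T_1$ of $\omega^f$. The action of this curve is at
most $C\sqrt\e\,(\psi(t_1)+\psi(t_2)+\sqrt\delta)$. The restriction of
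$\gamma$ to $[t_1,t_2]$ is still minimizing up to $1/T_1$, and
$\sqrt\e\,|\dot\psi|\le\|\dot\gamma^s\|^2+\e\psi$. Therefore
\begin{equation}\label{psi}
\int_{t_1}^{t_2}\big(|\dot\psi|+\sqrt\e\,\psi\big)\,dt
\le C\big(\psi(t_1)+\psi(t_2)+\sqrt\delta\big).
\end{equation}
Apply this first to the whole interval. Since $\psi$ is bounded, the first and
the last quarter each contain a time where
$\psi\le C/(\sqrt\e\,T_1)\le C\sqrt\delta$. Applying \eqref{psi} between these
two times gives the result.
\end{proof}

The lemma applies to the segments of any ray. It also applies to the curve
formed by a backward and a forward ray of $x\in U$. Indeed, on $[-k,k]$ the
action of this curve is at most $u(\gamma(k))-u(\gamma(-k))+\beta(x)$, so all
its segments are minimizing up to $\beta(x)$. This proves item 3 of
Theorem~\ref{loc}. \qed

\subsection{Proof of Theorem~\ref{graph}}

\begin{lem}\label{cone}
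There are $\eta\in(0,1)$ and $\tau_0>0$ such that the following holds for all
small $\delta$, uniformly in $\e\le1$. Consider two orbits which stay in the
same component of $W_\rho\subset\R^n$ on $[-T_2,T_2]$. Denote by $(x,y)$ the
difference of their angles $(\theta^s,\theta^f)$, and by $\sqrt\e\,\pi$ the
difference of their momenta. If
\[
\|\pi(0)\|\le K\|(x(0),y(0))\|\qquad\text{and}\qquad\|x(0)\|\ge\eta|y(0)|,
\]
then at one of the two times $\pm T_2$ we have $\|x\|\ge4\|x(0)\|$ and
$\|x\|\ge2\eta|y|$.
\end{lem}

\begin{proof}
In the time $\tau=\sqrt\e\,t$, the vector $(x,y,\pi)$ solves a linear
equation, whose coefficients are averages of second derivatives of $N$ along
the segment joining the two orbits. By \eqref{normal}, and since
$\rho=C\delta^{1/4}$, these coefficients converge uniformly as $\delta\to0$ to
those of
\[
(x,y)'=M\pi,\qquad(\pi^s)'=-\partial^2Z(0)\,x,\qquad(\pi^f)'=0 .
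\]
Consider the solution of this model with the same initial condition. It
satisfies $x''=-M_{ss}\partial^2Z(0)\,x$. The matrix is a product of two
positive definite matrices, so it is the square of a diagonalizable matrix
$\Lambda$ with positive eigenvalues. Thus
\[
x(\tau)+x(-\tau)=2\cosh(\tau\Lambda)\,x(0).
\]
Moreover $y-bx$ is affine in $\tau$, where $b=M_{fs}M_{ss}^{-1}$. Take
$\eta=1/(3\|b\|+3)$. The hypotheses bound the whole initial condition by
$C\|x(0)\|$. So for each $\tau>0$, at one of the times $\pm\tau$,
\[
\|x\|\ge C^{-1}e^{\tau/C}\|x(0)\|,\qquad
|y|\le\|b\|\,\|x\|+C(1+\tau)\|x(0)\| .
\]
Fix $\tau_0$ so large that, for $\tau\ge\tau_0$, these inequalities imply
$\|x\|\ge5\|x(0)\|$ and $\|x\|\ge3\eta|y|$. We have
$\sqrt\e\,T_2\in[\tau_0,\tau_0+1]$. By Gronwall's inequality, for
$|\tau|\le\tau_0+1$ the true solution differs from the model one by
$o(1)\|x(0)\|$ as $\delta\to0$. The lemma follows.
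\end{proof}

Fix $\delta$ such that the lemma holds and $\rho\le1/8$. Take two points of
$\mI$ in the same component of $W_\rho$, and suppose that their difference
satisfies $\|x\|>\eta|y|$. By Theorem~\ref{loc}, their orbits stay in this
component, and the hypothesis on $\pi$ holds at every integer time. We can
therefore apply the lemma indefinitely, multiplying $\|x\|$ by at least $4$
each time. This contradicts $\|x\|\le2\rho$. So $\mI$ is the graph of an
$\eta$-Lipschitz function $g$, which proves item 1.

Let $\mI$ be a circle. The map sending $y$ to the fast component of
$\gamma_{(g(y),y)}(1)$ is a homeomorphism of $\R$ which commutes with the
translation by $1$. It is therefore increasing, and item 2 follows from the
existence of its rotation number.

For item 3, translate the ray so that $\|\gamma^s\|\le\rho$ for $|t|\ge2T_1$,
and set $d(j)=\|\gamma^s(j)-g(\gamma^f(j))\|\le2\rho$. For
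$|j|\ge2T_1+T_2$, compare $\gamma$ with the orbit of $\mI$ which has the same
fast angle at time $j$. By item 2 of Theorem~\ref{loc} the lemma applies. At
one of the times $j'=j\pm T_2$ it gives
\[
d(j')\ge\|x(j')\|-\eta|y(j')|\ge\tfrac12\|x(j')\|\ge2d(j).
\]
Starting from $j$, this step can be made $\lfloor(|j|-2T_1)/T_2\rfloor$ times,
and item 3 follows. \qed

\section{Variational construction}\label{sec:var}

Fix $\delta$ as in Theorem~\ref{graph}, a number $\e\le1$, and an
$(\e,\delta/2)$-normal Hamiltonian $N$. Fix also a compact arc $\Gamma_0$,
with end points $c_0$ and $c_1$, on which $\partial_{p^s}N_0=0$. Let $\mP$ be
an open ball around $0$ in $C^r(\T^n\times\T)$, so small that $N+V$ is
$(\e,\delta)$-normal for all $V\in\mP$. The Lagrangian of $N+V$ is $L-V$. We
write $\int_\gamma V=\int V(\gamma(t),t)\,dt$.

A \emph{triple} $(V,c,u)$ consists of $V\in\mP$, $c\in\Gamma_0$, and a weak
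KAM solution $u$ of $N+V$ at $c$. Section~\ref{sec:loc} applies to every
triple. From now on the constants $C$ may depend on all the data just fixed,
including $\e$, but not on the triple.

We call $\mI$ a \emph{good circle} if it is a circle and $f$ has at most one
periodic orbit. A \emph{transition} is a curve $\gamma:[0,k]\to\R^n$, with $k$
an integer and both ends in $U$, such that the integers nearest to the first
coordinates of $\gamma(0)$ and $\gamma(k)$ have opposite parities. Its
\emph{cost} is
\[
E(\gamma)=u(\gamma(0))+A_c(\gamma)-\check u(\gamma(k))\ge0 .
\]
Let $m$ be the infimum of the costs. A transition of cost $m$ is
\emph{optimal}.

\begin{thm}\label{generic}
For $V$ in a residual subset of $\mP$, every triple $(V,c,u)$ satisfies one of
the following.
\begin{enumerate}
\item[(a)] $\mI$ is not a circle.
\item[(b)] $\mI$ is a good circle, and the optimal transitions lie on at most
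$8n$ orbits of $N+V$ in $\T^n\times\R^n\times\T$.
\end{enumerate}
\end{thm}

\begin{thm}\label{diffusion}
For such a $V$, the Hamiltonian $N+V$ has orbits, defined on intervals $[0,T]$
with $T$ an integer, such that $p(0)=c_0$, $p(T)$ is arbitrarily close to
$c_1$, and $\dist(p(t),\Gamma_0)<2K\sqrt\e$ throughout.
\end{thm}

\subsection{Connecting curves and optimal transitions}

\begin{lem}\label{connect}
Let $\mI$ be a good circle. For all $x,y\in\T^n$ and every integer $k\ge C$,
there is a curve from $x$ to $y$, of integer duration in $[k,3k]$ and of speed
at most $C$, whose action is at most
\[
u(y)-\check u(x)+C/k .
\]
If $x,y\in U$, this curve lies in $W$.
\end{lem}

\begin{proof}
We first join two points $a,a'\in\mI$. Recall Poincar\'e's theorem on
orientation preserving circle homeomorphisms \cite[Chapter 11]{KH}: either all
the $\alpha$- and $\omega$-limit sets coincide, or each of them is a periodic
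orbit. For a good circle, some point thus belongs to all the limit sets of
$f$. Partition $\mI$ into $k$ arcs of length $1/k$ in $\theta^f$, with this
point interior to one of them. The forward orbit of $a$ and the backward orbit
of $a'$ both visit that arc. So there is a sequence
\[
a=a_0,\,a_1,\dots,a_j=a'\quad\text{in }\mI,\qquad j\ge1,
\]
such that $f(a_i)$ and $a_{i+1}$ lie in the same arc for each $i$. In a
shortest such sequence, $a_1,\dots,a_j$ lie in different arcs, since otherwise
we could skip from one of them to a later one. Hence $j\le k$.

Move the final point of $\gamma_{a_i}|_{[0,1]}$ from $f(a_i)$ to $a_{i+1}$, a
displacement of at most $2/k$. The linear terms in \eqref{move} and in
\eqref{taylor} at $f(a_i)$ are the same. So the new curve has action at most
$u(a_{i+1})-u(a_i)+C/k^2$. Together, these $j$ curves join $a$ to $a'$ with
action at most $u(a')-u(a)+C/k$.

Now follow a forward ray of $x$ for a time $k$. By Theorem~\ref{graph}, it
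ends within $C/k$ of a point $a\in\mI$. Move its final point to $a$ during the
last unit of time. By \eqref{move} and \eqref{taylor}, the action is at most
$u(a)-\check u(x)+C/k$. In the same way, a backward ray of $y$ gives a curve
from some $a'\in\mI$ to $y$, with action at most $u(y)-u(a')+C/k$. Concatenate
the three curves. The claims on the speed and on $W$ follow from
Theorem~\ref{loc}, since all the displacements are at most $C/k\le1/8$.
\end{proof}

\begin{lem}\label{optimal}
Let $\mI$ be a circle. Then optimal transitions exist. Each of them is
minimal, has speed at most $C$, and extends to arbitrarily long optimal
transitions with both ends in the interior of $U$.
\end{lem}

\begin{proof}
Restricting a curve to a subinterval with integer ends does not increase $E$.
Cut a transition at the integer times when it is in $U$. The parity changes
along one of the pieces. So $m$ is the infimum over the transitions which
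avoid $U$ at all intermediate integer times.

For a curve from $x$ to $y$ between integer times, the quantity
$A_c(\gamma)+u(x)-u(y)$ is nonnegative, additive under concatenation, and at
most $E(\gamma)$. Choose $j$ with $\check u_j\le\check u+1/(2T_1)$. If the
duration is $j$ and $x\notin U$, then by \eqref{check} this quantity is at
least $u(x)-\check u_j(x)\ge1/(2T_1)$. The transitions above of cost at most
$m+1$ therefore have bounded duration. Since $U$ is compact and each
$\bar h^k_c$ is continuous, the infimum is attained.

An optimal transition is minimal, because its competitors are transitions.
Extend it by segments of a backward ray of its initial point and of a forward
ray of its final point. The cost does not change, and the ends remain in $U$.
The parities do not change either, because these rays lie in $W_\rho$. By
Theorem~\ref{graph}, the ends approach $\mI$ as the segments grow. The bound
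on the speed follows from item 1 of Theorem~\ref{loc}.
\end{proof}

\subsection{Generic property of the circles and proof of
Theorem~\ref{generic}}

The next lemma is the only relation between different circles that we need.
We include a base point on each circle among the parameters, so that we never
have to estimate the distance between the circles.

\begin{lem}\label{compare}
Let $(V,c,u)$ and $(V',c',u')$ be triples with good circles $\mI,\mI'$ and
least costs $m,m'$. Take $a\in\mI$ and $a'\in\mI'$ in $[0,1]^n$, and set
\[
\Delta=\|a-a'\|+\|c-c'\|+\sup_{W\times\T}|V-V'| .
\]
If $k\ge C$, and $\gamma$ is an optimal transition for the first triple, of
duration at most $k$, then
\[
m'-m+\int_\gamma(V'-V)\le C\Big(\frac1k+k\Delta\Big).
\]
\end{lem}

\begin{proof}
Let $\alpha,\alpha'$ be the constants in the two actions. The orbit $\gamma_a$
lies in $W$ and has bounded speed. Between integer times, its action is
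bounded for the first triple, and bounded below for the second. Hence
$\alpha'-\alpha\ge-C\Delta$, and by symmetry $|\alpha'-\alpha|\le C\Delta$.

Use Lemma~\ref{connect} to join $a$ to the initial point of $\gamma$, and the
final point of $\gamma$ to $a$, within $W$. We obtain a curve $\zeta$ from $a$
to $a+\nu$, where $\nu\in\Z^n$ has odd first coordinate. Its duration is at
most $7k$ and its speed at most $C$. Since $u(a)=\check u(a)$, its action for
the first triple is at most $m+C/k$. As $\zeta$ lies in $W$ except along
$\gamma$, its action for the second triple is at most
\[
m+C/k-\int_\gamma(V'-V)+Ck\Delta .
\]
Translating $\zeta$ by $a'-a$ changes this action by at most $Ck\Delta$. The
translated curve goes from $a'$ to $a'+\nu$. It is thus a transition for the
second triple, whose cost equals its action, and this cost is at least $m'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
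\emph{Generically, all circles are good.} For $k\ge1$ and $\nu\in\Z^n$,
consider the minimum of $\int_0^k(L-V)\,dt$ over the curves with
$\gamma(k)=\gamma(0)+\nu$. It is a concave Lipschitz function of
$V\in C^r(\T^n\times\T)$. By Mazur's theorem \cite[Theorem 1.20]{Ph}, a
continuous concave function on a separable Banach space is Gateaux
differentiable on a residual set. Take $V$ in this set for all $(k,\nu)$. For
every minimizer $\gamma$, the derivative is $\phi\mapsto-\int_\gamma\phi$. So
all the minimizers for a given $(k,\nu)$ have the same graph in
$\T^n\times\T$.

A periodic orbit of $f$ gives a closed curve of action zero, while all closed
curves of integer period have nonnegative action. It is therefore a minimizer
for its pair $(k,\nu)$. By item 2 of Theorem~\ref{graph}, this pair is the
same for all the periodic orbits of $f$. Hence there is at most one.

\emph{A countable family of exceptional sets.} Set $q=8n$. Fix a countable
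family of smooth functions on $\T^n\times\T$ which vanish on $W\times\T$, and
which is uniformly dense among the continuous functions vanishing there. Given
$\phi_1,\dots,\phi_q$ in this family and an integer $k_0$, let $\mathcal E$ be
the set of $V\in\mP$ with the following property. Some triple $(V,c,u)$ has a
good circle and optimal transitions $\gamma_0,\dots,\gamma_q$, of durations at
most $k_0$, such that
\begin{equation}\label{dual}
\Big|\int_{\gamma_i}\phi_j-\delta_{ij}\Big|\le\frac1{4q}
\qquad(0\le i\le q,\ 1\le j\le q).
\end{equation}
Here $\delta_{ij}$ is the Kronecker symbol.

Suppose that a triple has a good circle and optimal transitions
$\gamma_0,\dots,\gamma_q$ on distinct orbits. The graphs of two of them in
$\T^n\times\T$ meet at finitely many points. Indeed, at an accumulation point
the positions and velocities would agree, and so would the orbits. Each
$\gamma_i$ spends an interval of time outside $W$, because its first
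coordinate crosses a half-integer. Its graph therefore contains a point
outside $W\times\T$ which is on none of the other graphs. Normalized bump
functions at these points satisfy $\int_{\gamma_i}\phi_j=\delta_{ij}$.
Approximating them, we see that $V$ belongs to one of the countably many sets
$\mathcal E$.

\emph{Each $\mathcal E$ is nowhere dense.} Suppose that $\mathcal E$ is dense
in a ball with center $V_*$. Choose $s>0$ such that this ball contains
$V_*+\sum\mu_j\phi_j$ for all $\mu\in[0,s]^q$. Let $J$ be a large integer. For
each of the $J^{8n}$ points $\mu\in\{s/J,2s/J,\dots,s\}^q$, choose a potential
in $\mathcal E$ within $J^{-4}$ of $V_*+\sum\mu_j\phi_j$. Choose also a triple
and transitions as in \eqref{dual}, and a point $a\in[0,1]^n$ on the circle.

The pairs $(a,c)$ lie in a fixed bounded subset of $\R^{2n}$. By the
pigeonhole principle, the pairs attached to two distinct points $\mu,\mu'$ are
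within $CJ^{-4}$ of each other. Since the $\phi_j$ vanish on $W\times\T$, the
corresponding triples satisfy $\Delta\le CJ^{-4}$. Exchanging them if
necessary, there is an index $i\ge1$ with
\[
\mu_i'-\mu_i=\|\mu'-\mu\|_\infty\ge s/J .
\]
Apply Lemma~\ref{compare} with $k=J^2$ to the transition $\gamma_i$ of the
first triple. Apply it again, with the roles reversed, to the transition
$\gamma_0'$ of the second. In the sum, $m$ and $m'$ cancel:
\[
\int_{\gamma_i}(V'-V)-\int_{\gamma'_0}(V'-V)\le CJ^{-2}.
\]
By \eqref{dual}, the left side is at least
$\frac12\|\mu'-\mu\|_\infty-4k_0J^{-4}\ge s/(2J)-4k_0J^{-4}$. This is a
contradiction for large $J$.
\end{proof}

\subsection{Diffusing orbits and proof of Theorem~\ref{diffusion}}
\label{sec:orbits}

Fix $V$ as in Theorem~\ref{generic}. Call an orbit of $N+V$ \emph{admissible}
if it is defined on $[0,k]$ for an integer $k\ge0$, and
$\dist(p(t),\Gamma_0)<2K\sqrt\e$ throughout. Let $\mR\subset\T^n\times\R^n$ be
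the closure of the set of final points of admissible orbits with $p(0)=c_0$.
Admissibility is an open condition, so an admissible orbit which starts in
$\mR$ ends in $\mR$. We have to show that $\mR$ meets $\{p=c_1\}$.

A vector $\xi$ is a \emph{subgradient} of a function $w$ at $x$ if
$w(x+z)\ge w(x)+\xi\cdot z-O(\|z\|^2)$ as $z\to0$. We say that $w$ is
\emph{$c$-reached at $x$} if $(x,c+\xi)\in\mR$ for every subgradient $\xi$ of
$w$ at $x$. A class $c\in\Gamma_0$ is \emph{reached} if some $w\in C(\T^n)$ is
$c$-reached everywhere.

\begin{lem}\label{rules}
Let $c\in\Gamma_0$. All the functions below are assumed continuous.
\begin{enumerate}
\item A finite minimum of functions is $c$-reached at $x$ if one of the
functions realizing the minimum at $x$ is.
\item If $w_j$ is $c^j$-reached everywhere, $c^j\to c$ and $w_j\to w$
uniformly, then $w$ is $c$-reached everywhere.
\item Let $X\subset\R^n$ be compact, let $k\ge2T_0$, and let $h$ be $h^k_c$ or
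$\bar h^k_c$. Set $w'(y)=\min_{x\in X}(w(x)+h(x,y))$. Suppose that, for a
given $y$, the minimum is attained at an interior point $x$ where $w$ is
$c$-reached. Then $w'$ is $c$-reached at $y$.
\item If $c$ is reached, some weak KAM solution at $c$ is $c$-reached
everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
1. A subgradient of the minimum is a subgradient of that function.

2. Let $\xi$ be a subgradient of $w$ at $x$. For a large $b$, the function
$w(x+z)-\xi\cdot z+b\|z\|^2$ has a strict local minimum at $0$. The same
expression with $w_j$ then has a local minimum at a point $z_j\to0$. So
$\xi-2bz_j$ is a subgradient of $w_j$ at $x+z_j$, and we conclude because
$\mR$ is closed.

3. Let $(\gamma,p)$ be an orbit realizing $h(x,y)$. It is admissible by item 1
of Theorem~\ref{loc}. Moving its initial point, \eqref{move} shows that
$p(0)-c$ is a subgradient of $w$ at $x$. So the orbit starts in $\mR$, and
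$(y,p(k))\in\mR$. Moving its final point shows that $p(k)-c$ is the only
possible subgradient of $w'$ at $y$.

4. Let $w$ be $c$-reached everywhere. By item 3, with $X$ a large cube, so is
$\mT_c^kw$ for $k\ge2T_0$. These functions are equicontinuous. They are
bounded, since $\mT_c$ is nonexpanding for the uniform norm and has a fixed
point. By items 1 and 2, the functions $w_j=\inf_{k\ge j}\mT_c^kw$, $j\ge2T_0$,
are $c$-reached everywhere, and so is their increasing uniform limit. This
limit is a fixed point, because $\mT_cw_j=w_{j+1}$.
\end{proof}

\begin{lem}\label{gate}
Let $u$ be a weak KAM solution at $c\in\Gamma_0$. Let $X\subset\R^n$ be
compact, let $O\subset X$ be open in $\R^n$, and let $w\in C(X)$ be
$c$-reached at every point of $O$. Suppose that, for some real number $m_0$,
we have $w-\check u>m_0$ on $X\setminus O$ and
\[
\liminf_{k\to\infty}\ \min_{x\in X}\big(w(x)+h^k_c(x,y)\big)\le u(y)+m_0
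\qquad\text{for all }y .
\]
Then every $c'\in\Gamma_0$ close to $c$ is reached.
\end{lem}

\begin{proof}
Choose $\sigma>0$ and $k_0\ge2T_0$ such that $w-\check u_k\ge m_0+2\sigma$ on
$X\setminus O$ for all $k\ge k_0$. By \eqref{check},
\[
w(x)+h^k_c(x,y)\ge u(y)+m_0+2\sigma\qquad(x\in X\setminus O,\ k\ge k_0).
\]
By the second hypothesis and the compactness of $\T^n$, there is $k_1$ such
that
\[
\min_{k_0\le k\le k_1}\ \min_{x\in X}\big(w(x)+h^k_c(x,y)\big)<u(y)+m_0+\sigma
\qquad\text{for all }y .
\]
Hence, for $c'$ close to $c$ and all $y$, the minimum
\[
w'(y)=\min_{k_0\le k\le k_1}\ \min_{x\in X}
\big(w(x)+(c-c')\cdot x+h^k_{c'}(x,y)\big)
\]
is attained only with $x\in O$. The function $w(x)+(c-c')\cdot x$ is
$c'$-reached on $O$. By items 1 and 3 of Lemma~\ref{rules}, the periodic
function $w'$ is $c'$-reached everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diffusion}]
The class $c_0$ is reached, with $w=0$. The set of reached classes is closed,
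by items 2 and 4 of Lemma~\ref{rules} and the equicontinuity of weak KAM
solutions. We show that it is open in $\Gamma_0$. Let $c$ be reached, and let
$u$ be a weak KAM solution which is $c$-reached everywhere. We apply
Lemma~\ref{gate} in each case of Theorem~\ref{generic}.

\emph{Case (a).} The set $\mI$ lies in $W_\rho$ and misses some hypersurface
$\{\theta^f=s\}$. So $\beta>0$ on the boundary of the cube
$X=[-\frac12,\frac12]^{n-1}\times[s,s+1]$. Take for $O$ the interior of $X$,
and take $w=u$ and $m_0=0$. The second hypothesis holds because $\mT_c^ku=u$.

\emph{Case (b).} By Lemma~\ref{optimal}, there is an optimal transition of
duration $k\ge2T_0$ whose ends $x_0,x_1$ are interior to $U$. The optimal
transitions lie on finitely many orbits, so their end points form a countable
subset of $\R^n$. Choose closed balls $X_0,X_1\subset U$, centered at
$x_0,x_1$, whose boundaries miss this subset. Every curve from $X_0$ to
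$X_1+2\Z^n$ of duration $k$ is a transition. Hence the function
\[
u(x)+\bar h^k_c(x,x')-\check u(x'),\qquad(x,x')\in X_0\times X_1,
\]
has minimum $m$, attained at $(x_0,x_1)$. Its minimum $m_1$ on the boundary of
$X_0\times X_1$ satisfies $m_1>m$. Take $X=X_1$, $m_0=m$, and
\[
w(x')=\min_{x\in X_0}\big(u(x)+\bar h^k_c(x,x')\big),\qquad
O=\{x'\in X_1:\ w(x')-\check u(x')<m_1\}.
\]
The set $O$ misses the boundary of $X_1$, so it is open. For $x'\in O$, the
minimum defining $w(x')$ is attained in the interior of $X_0$. Thus $w$ is
$c$-reached on $O$, by item 3 of Lemma~\ref{rules}. The first hypothesis of
Lemma~\ref{gate} holds by the definition of $O$. The second holds because
$w(x_1)=\check u(x_1)+m$ and, by Lemma~\ref{connect},
\[
\liminf_{j\to\infty}h^j_c(x_1,y)\le u(y)-\check u(x_1).
\]

As $\Gamma_0$ is connected, $c_1$ is reached by some function $w$. At a point
of minimum $x$ of $w$, the vector $0$ is a subgradient. So $(x,c_1)\in\mR$.
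\end{proof}

\appendix

\section{Generic conditions and proof of Theorem~\ref{main}}\label{sec:gen}

Condition [G] is dense in $S^r$. Indeed, fix an interior point $p_*\in\Gamma$
with irrational frequency $\partial_{p^f}H_0(p_*)$, and a point $\bar\theta^s$
where $Z$ is maximal. Add to $H_1$ a small positive multiple of
$\sum_{i<n}\cos2\pi(\theta_i-\bar\theta_i)$, and normalize.

Say that $H_1\in S^r$ has property $P(\lambda)$ if, for every
$\e\in(0,\lambda)$, there are arbitrarily $C^r$-small potentials $V$ such that
$H_0+\e H_1+V$ has an orbit in the interior of $\T^n\times B^n$ with
\[
\|p(T)-p(0)\|>\lambda,\qquad
\dist(p(t),\Gamma)<3K\sqrt\e\quad\text{on }[0,T],
\]
for some integer $T$. This property becomes weaker as $\lambda$ decreases.

Let $H_1^*$ satisfy [G], and let $\delta$ be given by Theorem~\ref{graph}.
Apply Theorem~\ref{nf} with $\delta/2$. Choose an arc $\Gamma_0\subset\Gamma$
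within distance $\ell/2$ of $p_*$, with ends $c_0\ne c_1$. Take $\e$ so small
that $2K\sqrt\e<\ell/2$. By Theorem~\ref{generic} and Baire's theorem,
Theorem~\ref{diffusion} applies to arbitrarily small $V$. Its orbits remain in
the domain of \eqref{conj}, and so give orbits of $H_\e+V$ after a translation
of $p$ of size $O(\e)$. Consequently, for some $\lambda>0$, property
$P(\lambda)$ holds on the ball of radius $\lambda$ around $H_1^*$ in $S^r$.

Define, with $\sup\emptyset=0$,
\[
l(H_1)=\e_0(H_1)=\tfrac12\sup\big\{\lambda\in(0,1]:\
P(\lambda)\text{ holds on the $\lambda$-ball around }H_1\big\}.
\]
If $\lambda$ belongs to this set for $H_1$, and $d=\|H_1-H_1'\|_{C^r}<\lambda$,
then $\lambda-d$ belongs to it for $H_1'$. So $l$ is Lipschitz. The set
$\mU=\{l>0\}$ is open. It is dense, since it contains every $H_1$ satisfying
[G].

Both $\e$ and $H_1$ are continuous functions of the perturbation
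$\e H_1\neq0$. Hence $\mV$ is open. So is the set $\mV_1\subset\mV$ of
perturbations for which an orbit in the interior of $\T^n\times B^n$ satisfies
the strict inequalities of Theorem~\ref{main}.

Finally, let $\e H_1\in\mV$. Then $H_1$ has property $P(\lambda)$ for some
$\lambda>l(H_1)>\e$. Take a small $V$ given by this property, and write
$\e H_1+V=\e'H_1'$ with $H_1'\in S^r$. If $V$ is small enough, then
$\e'H_1'\in\mV$, $l(H_1')<\lambda$ and $3\sqrt\e<4\sqrt{\e'}$. Thus
$\e'H_1'\in\mV_1$, and $\mV_1$ is dense in $\mV$. \qed

\end{document}
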